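\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,float}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\allowdisplaybreaks

\title{Optimal Rates for Quantum State Tomography with\\ Few-Outcome Collective Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of learning a $d$-dimensional quantum state is known when the number of copies measured jointly is limited, and when single-copy measurements have a limited number of outcomes. We treat the two constraints together: each of $n$ nodes measures $t$ copies jointly and reports $b$ classical bits.

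For all $d$, $t$, $b$ and every accuracy $\varepsilon$ below an absolute constant, we determine the smallest $n$ up to a factor $O(\log^4(dt))$. The lower bound holds for adaptive protocols and contains the known rates for $t=1$ and for $b=\infty$. As $b$ grows, the information carried by a message passes through exponential, linear and quadratic phases before it saturates.

In particular, with a bounded number of outcomes, collective measurements save at most a constant factor of copies, however large $t$ is. For $t\le d^2$, and up to logarithmic factors, they overtake single-copy tomography at $b=\sqrt t$ and reach their full power at $b=t$. The upper bound rests on an unbiased implementation of part of Keyl's measurement, which conveys one eigenvector with $O(\sqrt t\log d)$ bits rather than order $d$.
\end{abstract}

\section{Introduction}

State tomography is the task of estimating an unknown state $\rho$ on $\mathbb{C}^d$, to trace-norm error $\varepsilon$, from independent copies. Its cost depends on the measurements allowed. With a joint measurement of all copies, order $d^2/\varepsilon^2$ copies are necessary and sufficient \citep{HHJWY,OW}. With single-copy measurements the cost is $d^3/\varepsilon^2$, even if they are chosen adaptively \citep{GKKT,CHLLS}.

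Two refinements of this picture are now well understood. The first limits the number $t$ of copies that can be measured together. \citet{CLL} discovered that the saving over single-copy measurements is a factor $\sqrt t$, for a restricted range of parameters. \citet{PSW} obtained the upper bound $d^3/\{\min(\sqrt t,d)\varepsilon^2\}$ in general, and matching lower bounds were recently proved by \citet{KLMR} and \citet{NZ}. The second refinement limits the number of outcomes of single-copy measurements. \citet{LN} showed that non-adaptive measurements with a bounded number of outcomes need $d^4/\varepsilon^2$ copies. \citet{ADLY} established the rate $d^4/\{\min(2^b,d)\varepsilon^2\}$ for adaptive measurements with $2^b$ outcomes.

A limit on outcomes is a communication constraint. It arises whenever the copies are held by separate nodes that report to an analyst, as in the framework of \citet{DSW}, where each node has one copy. For classical data, nodes with several observations have been studied under communication constraints \citep{ACLST} and under local privacy \citep{KBY}, and the rates change form several times as the local sample size grows.

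To our knowledge, the quantum problem with several copies per node and short messages has remained open. The single-copy lower bounds do not apply to it. The optimal collective estimators, on the other hand, output about $\sqrt t$ vectors in $\mathbb{C}^d$, and a direct description of these takes about $d\sqrt t$ bits. It was therefore unclear whether the advantage of collective measurements survives a limit on communication. We resolve this problem up to logarithmic factors.

\subsection{General Setup}

Fix integers $d\ge2$ and $t,b\ge1$. Each of $n$ nodes holds $\rho^{\otimes t}$. In turn, each node applies a POVM with at most $2^b$ outcomes and announces the result. The POVM may depend on earlier announcements and on public randomness independent of $\rho$. No quantum system passes between nodes. The analyst then computes a Hermitian matrix $\hat\rho$ from the announcements and the public randomness.

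Let $n^*(d,t,b,\varepsilon)$ be the least $n$ for which some protocol satisfies
\[
\inf_\rho\PP(\|\hat\rho-\rho\|_1\le\varepsilon)\ge2/3,
\]
where the infimum runs over all states on $\mathbb{C}^d$. The number of copies consumed is $nt$.

\subsection{Contributions}

\begin{itemize}
\item In Section~\ref{sec:main} we give upper and lower bounds on $n^*$ that agree up to logarithmic factors for all values of the parameters, and we describe the resulting phases.
\item In Section~\ref{sec:fisher} we bound the Fisher information of an arbitrary $b$-bit measurement of $t$ copies. This yields the lower bound.
\item In Section~\ref{sec:proc} we construct three procedures that together attain the bound. The main one samples a few rows of Keyl's measurement and implements them without bias using few outcomes.
\end{itemize}

\subsection{Notation}

Write $\tau=t/d$ and $[m]=\{1,\dots,m\}$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_1$. Inequalities between matrices are in the semidefinite order. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. For a matrix $H$ on one copy, $S(H)$ is the sum of the $t$ operators that act as $H$ on one tensor factor.

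We use standard facts on Schur--Weyl duality \citep{GW,OW}. For a partition $\lambda$ of $t$ with $\ell=\ell(\lambda)\le d$ rows, $(\pi_\lambda,V_\lambda)$ is the irreducible representation of $\mathrm U(d)$ with highest weight $\lambda$. Its unit highest weight vector is $v_\lambda$, and $\Pi_\lambda$ is its isotypic projector in $(\mathbb{C}^d)^{\otimes t}$. On this component $S(H)$ acts as $\dd\pi_\lambda(H)$.

\emph{Weak Schur sampling} is the measurement $\{\Pi_\lambda\}$ of $\rho^{\otimes t}$. It leaves a state $\varsigma_\lambda$ on $V_\lambda$. Define $C_\lambda\ge0$ by $\tr(C_\lambda H)=\tr\{\varsigma_\lambda\,\dd\pi_\lambda(H)\}$. Then $C_\lambda/t$ is the state of any one copy after the measurement, and $\E C_\lambda=t\rho$.

\emph{Keyl's measurement} \citep{Keyl} then applies the POVM $\dim(V_\lambda)\,\pi_\lambda(U)v_\lambda v_\lambda^\dagger\pi_\lambda(U)^\dagger\,\dd U$, where $\dd U$ is Haar measure. The columns of $U$ are denoted $u_1,\dots,u_d$.

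\section{The Optimal Number of Nodes}\label{sec:main}

The rate is governed by the quantity
\begin{equation}\label{eq:G}
G=G(d,t,b)=\min\Big\{2^b\tau,\ \ b\big(\tau+\min(b,\sqrt t)\big),\ \ t\min(\sqrt t,d)\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ such that, for all $d\ge2$, $t,b\ge1$ and $0<\varepsilon\le\varepsilon_0$,
\[
\frac{d^2\log(1/\varepsilon)}{b}+\frac{d^3}{G\varepsilon^2}\ \lesssim\ n^*(d,t,b,\varepsilon)\ \lesssim\ \log^4(dt)\Big(1+\frac{d^2}{b}+\frac{d^3}{G\varepsilon^2}\Big).
\]
\end{theorem}

The upper bound is proved in Appendix~\ref{app:upper} and the lower bound in Appendix~\ref{app:lower}. For $t=1$ we have $G=\min(2^b/d,1)$, and for large $b$ we have $G=t\min(\sqrt t,d)$. The lower bound thus includes the rates of \citet{ADLY} and \citet{KLMR}, with no logarithmic loss.

The first term does not involve $t$. It comes from the size of the state space, like the metric entropy bound of \citet{KBY} for private estimation, and it matters only when $t>d^2$.

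\begin{corollary}\label{cor}
Let $\varepsilon\le\varepsilon_0$.

(i) Whatever the value of $t$, every successful protocol consumes $\gtrsim d^4/(2^b\varepsilon^2)$ copies.

(ii) If $t\le d^2$, every successful protocol consumes $\gtrsim d^3\sqrt t/\{\min(b,t)\varepsilon^2\}$ copies. If also $b\ge\max(\sqrt t,2\log_2d)$, this is attained up to a factor $O(\log^4d)$.
\end{corollary}

\begin{proof}
Part (i) follows from $G\le2^b\tau$. If $t\le d^2$ then $\tau\le\sqrt t$, so $G\le2\min(b,t)\sqrt t$, and $1+d^2/b\lesssim d^3/G$. Under the extra condition, $2^b\tau\ge td\ge t^{3/2}$, whence $G\ge\min(b,t)\sqrt t$.
\end{proof}

\subsection{Discussion}

Table~\ref{tab} lists the phases, with $b_0=\log_2(1/\tau)$.

\begin{table}[H]
\centering
\begin{tabular}{llcl}
\hline\hline
Copies & Bits & Number of nodes & Procedure\\ \hline
$t\le d^2$ & $b\le b_0$ & $d^4/(2^bt\varepsilon^2)$ & Section~\ref{sec:A}\\
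$t\le d^2$ & $b\le\tau$ & $d^4/(bt\varepsilon^2)$ & Section~\ref{sec:B}\\
$t\le d^2$ & $\max(b_0,\tau)\le b\le\sqrt t$ & $d^3/(b^2\varepsilon^2)$ & Section~\ref{sec:C}\\
$t\le d^2$ & $\max(b_0,\sqrt t)\le b\le t$ & $d^3/(b\sqrt t\,\varepsilon^2)$ & Section~\ref{sec:C}\\
$t\le d^2$ & $b\ge\max(b_0,t)$ & $d^3/(t^{3/2}\varepsilon^2)$ & Section~\ref{sec:C}\\
$t\ge d^2$ & any $b$ & $1+d^2/b+d^4/\{\min(b,d^2)t\varepsilon^2\}$ & Section~\ref{sec:B}\\ \hline
\end{tabular}
\caption{The value of $n^*$, ignoring factors polylogarithmic in $dt$.}\label{tab}
\end{table}

The first two rows resemble the classical rates for distributions on $d$ symbols \citep{ACLST}. There, the information in a message grows exponentially in $b$ at first and at most linearly afterwards. The third row has no such counterpart: doubling the message length divides the number of nodes by four.

An informal explanation is as follows. A message of $b$ bits can certify that about $b$ of the $t$ copies point in one direction, and such a report is worth $b^2$. A small classical sample rarely contains a symbol that is repeated so often. A quantum node can search over all directions, and the first row of a typical Young diagram has length at least of order $\sqrt t$. Once $b$ exceeds $\sqrt t$, further bits are spent on further rows, and the growth becomes linear.

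\section{Fisher Information of Few-Outcome Measurements}\label{sec:fisher}

Let $\mathcal H$ be the space of traceless Hermitian matrices with the Frobenius inner product, and parametrise states as $\rho=I/d+\theta$ with $\theta\in\mathcal H$.

\begin{proposition}\label{prop:fisher}
Suppose that $I/(2d)\le\rho\le2I/d$. For any POVM on $\rho^{\otimes t}$ with at most $2^b$ outcomes, the Fisher information matrix $J(\theta)$ of the outcome satisfies $\tr J(\theta)\lesssim d^2G$.
\end{proposition}

Bounding the trace of the Fisher information and applying the van Trees inequality is the method of \citet{BHO} for classical communication constraints. The last term of \eqref{eq:G} corresponds to the bounds of \citet{KLMR} and \citet{NZ}.

The middle term comes from playing two estimates against each other. Each outcome shifts the one-copy marginals of the state. The squared Frobenius norm of this shift is controlled by its operator norm times the surprise of the outcome. The operator norm is in turn controlled both by the surprise and by the first row of the Young diagram.

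\section{Estimation Procedures}\label{sec:proc}

\subsection{Very Short Messages}\label{sec:A}

When $t\le d$, a node can monitor several random subspaces, so small that only a few copies fall into them. It reports the label of one subspace that was hit.

\begin{algorithm}[H]
\caption{\textsc{HitLabel}: one node, $t\le d$}\label{alg:A}
\begin{algorithmic}[1]
\State Let $m=\min(2^b-1,\lfloor d/t\rfloor)$, $s=\max(1,\lfloor d/(2tm)\rfloor)$ and $\gamma=s(d-s)/\{d(d^2-1)\}$.
\State Publicly draw Haar-random, mutually orthogonal projectors $P_1,\dots,P_m$ of rank $s$.
\State Publicly draw an integer $a\ge1$ with $\PP(a=i)=1/\{i(i+1)\}$.
\State Measure each copy with $\{P_1,\dots,P_m,I-\sum_jP_j\}$. Let $j_1,\dots,j_h$ list the outcomes that lie in $[m]$.
\State Send $j_a$ if $a\le h$, and $0$ otherwise.
\State The analyst forms $Y=I/d+\mathbf 1\{a\le h\}\,a(a+1)(P_{j_a}-sI/d)/(tm\gamma)$.
\end{algorithmic}
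\end{algorithm}

\begin{proposition}\label{prop:A}
For $t\le d$, averaging $Y$ over the nodes gives $n^*\lesssim d^3/\{\min(2^b\tau,1)\varepsilon^2\}$.
\end{proposition}

\subsection{Localisation and Refinement}\label{sec:B}

A node with many copies has an accurate local estimate. It should spend its bits only on the difference between that estimate and a public guess $\sigma$. We first improve $\sigma$ over a few rounds and then refine it, as is usual with classical data \citep{ACLST,KBY}. The quantiser uses random thresholds spread over many scales, in the spirit of \citet{LS}.

\begin{algorithm}[H]
\caption{\textsc{Residual}: one node, public state $\sigma$}\label{alg:B}
\begin{algorithmic}[1]
\State \textbf{Variant (a), with $N=d$.} Measure all copies in a public Haar-random basis $U$. Let $x\in\mathbb R^N$ be the empirical distribution of the outcomes minus the diagonal of $U^\dagger\sigma U$.
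\State \textbf{Variant (b), with $N=d^2$.} Apply Keyl's measurement and set $Y=t^{-1}\sum_i(\lambda_i+d+1-2i)u_iu_i^\dagger$. Let $x\in\mathbb R^N$ be the coordinates of $Y-\sigma$ in a fixed orthonormal basis of Hermitian matrices.
\State Let $b'=\min(b,N)$, $s=1/(d\sqrt t)$, $L=\log(1+3/s)$ and $p(\xi)=1/\{2L(s+|\xi|)\}$ on $[-3,3]$.
\For{$a=1,\dots,b'$}
\State Publicly draw $i_a$ uniformly from $[N]$, and $\xi_a$ with density $p$.
\State Send $z_a=\mathbf 1\{\xi_a\text{ lies between }0\text{ and }x_{i_a}\}$.
\EndFor
\State The analyst forms $\hat x=(N/b')\sum_az_a\,\mathrm{sign}(\xi_a)\,e_{i_a}/p(\xi_a)$.
\State In (a), put $W=(d+1)U\,\mathrm{diag}(\hat x)\,U^\dagger$. In (b), let $W$ be the matrix with coordinates $\hat x$.
\end{algorithmic}
\end{algorithm}

In each round the analyst adds the average of the matrices $W$ to $\sigma$, and projects the result onto the set of states in Frobenius norm.

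\begin{proposition}\label{prop:B}
Let $b'=\min(b,d)$ with $t$ arbitrary, or let $b'=\min(b,d^2)$ with $t\ge d^2$. In either case
\[
n^*\lesssim\log^2(dt)\Big(\frac{d^2}{b'}+\frac{d^3}{b'\tau\varepsilon^2}\Big).
\]
\end{proposition}

\subsection{Sampling Rows of Keyl's Measurement}\label{sec:C}

We work here in dimension $D$, with a state $\varrho\le2I/D$. For $i\le\ell$ put $w_i=\lambda_i+D+1-2i+\ell$, and put $w_i=0$ for $i>\ell$. Then $\sum_iw_iu_iu_i^\dagger-\ell I$ is unbiased for $t\varrho$. This is a form of the debiasing of \citet{PSW}; Lemma~\ref{lem:unbiased} gives a short proof of the conditional version that we need. It therefore suffices to learn the columns $u_i$ for $i$ in a random set $\cI$ of $k$ rows.

We do not measure these columns and then describe them. Let $K_\cI\cong\mathrm U(D-k)$ act on the coordinates outside $\cI$, and define
\begin{equation}\label{eq:M}
M_\cI(U)=\dim(V_\lambda)\int_{K_\cI}\pi_\lambda(UV)v_\lambda v_\lambda^\dagger\pi_\lambda(UV)^\dagger\,\dd V.
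\end{equation}
This is the POVM density of the columns $(u_i)_{i\in\cI}$. Lemma~\ref{lem:norm} shows that its norm is at most $D^{2k\lambda_1}$, where the exponent is of order $k\sqrt t$ rather than $kD$. The node can thus select its outcome from a short public list. This is the principle of measurement compression \citep{Winter}. Here unitary invariance makes the simulation exactly unbiased, which is needed because $\varepsilon$ may be arbitrarily small.

\begin{algorithm}[H]
\caption{\textsc{KeylRows}: one node, dimension $D$, $1\le k\le\lceil\sqrt t\,\rceil$}\label{alg:C}
\begin{algorithmic}[1]
\State Let $\Lambda=\lceil200\sqrt t\,\rceil$, $r=\min(D,\Lambda)$ and $N=\lceil3D^{2k\Lambda}(t\log D+1)\rceil$.
\State Publicly draw a uniform $k$-subset $\cI\subseteq[r]$ and independent Haar unitaries $U^{(0)},\dots,U^{(N)}$.
\State Perform weak Schur sampling, obtaining $\lambda$.
\If{$\max(\lambda_1,\ell)>\Lambda$}
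\State Measure the first copy in the basis $U^{(0)}$, and send the index of the outcome $u$.
\State The analyst forms $B'=(D+1)uu^\dagger$ and $B=0$.
\Else
\State Let $\mathcal E$ be the event $\sum_{j=1}^NM_\cI(U^{(j)})\le2NI$, and let $q=\PP(\mathcal E\mid\lambda,\cI)$.
\State Abort if $\mathcal E$ fails. Otherwise abort with probability $1-1/(2q)$.
\State Apply the POVM with elements $M_\cI(U^{(j)})/(2N)$, $j\in[N]$, and one further element meaning abort.
\State On outcome $j$, send $j$ and $(w_i)_{i\in\cI}$.
\State The analyst forms $B=\frac{4r}{kt}\sum_{i\in\cI}w_iu_i^{(j)}u_i^{(j)\dagger}$ and $B'=0$. After an abort, $B=B'=0$.
\EndIf
\end{algorithmic}
\end{algorithm}

The estimate $Y$ of $\varrho$ is $I/D$ plus the traceless part of the average of $B+B'$ over the nodes.

\begin{proposition}\label{prop:rows}
There are absolute constants $C_1,C_2\ge1$ with the following property. Let $D\ge4$, $\log^2D\le t\le D^2$, $\varrho\le2I/D$ and $0<\eta\le1$. Algorithm~\ref{alg:C} sends at most $C_1k\sqrt t\log D$ bits. With at least $C_2D^3\log(D)/(kt\eta^2)$ nodes, $\|Y-\varrho\|\le\eta/D$ with probability at least $1-1/(10D)$.
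\end{proposition}

A general state may have large eigenvalues, and these produce long rows. We flatten the state by a filter that is learnt over several rounds. \citet{CLL} also reduce to nearly flat states, by a different channel. The recursion below resembles the preconditioning of covariance matrices in \citet{KLSU}.

\begin{algorithm}[H]
\caption{\textsc{FlattenAndEstimate}}\label{alg:D}
\begin{algorithmic}[1]
\State Let $D=2d$, $\sigma=I$ and $R=\lceil\log_2d\rceil$.
\For{$j=1,\dots,R+1$}
\State Let $K=(d\sigma)^{-1/2}$. Let $\eta=1/4$ if $j\le R$, and $\eta=\varepsilon/5$ otherwise.
\State Fresh nodes apply the channel $\rho\mapsto\varrho=K\rho K\oplus\{1-\tr(K\rho K)\}I/d$ to every copy.
\State Compute $Y$ as in Proposition~\ref{prop:rows}, and let $Y_1$ be its upper left $d\times d$ block.
\State Set $\hat\rho=K^{-1}Y_1K^{-1}$ and then $\sigma\gets\hat\rho+\eta\sigma+I/d$. If $\sigma\not\ge I/d$, stop.
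\EndFor
\State \Return $\hat\rho$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:C}
If $\log^2(2d)\le t\le d^2$ and $b\ge2C_1\log^2(2d)$, then
\[
n^*\lesssim\frac{d^3\log^4(2d)}{\min(b^2,\,b\sqrt t,\,t^{3/2})\,\varepsilon^2}.
\]
\end{proposition}

\section{Conclusions}

We have determined, up to logarithmic factors, how the size of a collective measurement and the length of its outcome jointly fix the cost of tomography. For $t\le d^2$, a node needs about one bit per copy to realise the full advantage of joint measurements. With fewer than about $\sqrt t$ bits, it cannot beat the copy complexity of unrestricted single-copy measurements.

Several questions remain. We have not determined the exact logarithmic factors. All our procedures use public randomness, two of them use logarithmically many adaptive rounds, and we make no claim about computational efficiency. The corresponding rates for low-rank states, and for messages containing qubits, are natural next steps.

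\appendix
\section*{Appendices}
Appendix~\ref{app:upper} analyses the procedures and Appendix~\ref{app:lower} proves the lower bound. Both use the three lemmas of Appendix~\ref{app:aux}.

\section{Proofs of the Upper Bounds}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
The definitions give $s\le d/2$ and $d/(4t)\le ms\le d/t$. Hence $tm\gamma\ge1/(8d)$.

Let $P$ be a Haar-random projector of rank $s$. By Schur's lemma, the map $X\mapsto\E\{\tr(XP)(P-sI/d)\}$ is a multiple of the identity on $\mathcal H$. Its trace is $\|P-sI/d\|_\F^2=s(d-s)/d$, so the multiple is $\gamma$. Thus
\begin{equation}\label{eq:haar}
\E\{\tr(\rho P)(P-sI/d)\}=\gamma(\rho-I/d).
\end{equation}
Averaging over $a$ turns $Y-I/d$ into $(tm\gamma)^{-1}\sum_{i\le h}(P_{j_i}-sI/d)$, and so $\E Y=\rho$.

Given the projectors, $h$ is binomial with parameters $t$ and $p=\tr(\rho\sum_jP_j)$. For a pure state, $p$ has the $\mathrm{Beta}(ms,d-ms)$ law, or equals one if $ms=d$. By convexity, for every state and every integer $i\ge1$, we have $\E p^i\le i!(ms/d)^i\le i!/t^i$. The $i$-th factorial moment of $h$ is therefore at most $i!$, and
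\[
\E\|Y-I/d\|_\F^2\le64d^2s\ \E\sum_{i\le h}i(i+1)\lesssim\frac{d^3}{tm}\lesssim\frac{d^2}{\min(2^b\tau,1)}.
\]
The claim follows from $\|\cdot\|_1\le\sqrt d\|\cdot\|_\F$ and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Use variant (a) in the first case and variant (b) in the second. Write $X=\rho-\sigma$.

\medskip\noindent\textbf{Step 1: The Quantiser.}
All entries of $x$ lie in $[-3,3]$. In variant (b), this holds because $\|Y\|_\F\le1+d^{3/2}/t\le2$. Given $x$ and $i_a=i$, the variable $z_a\,\mathrm{sign}(\xi_a)/p(\xi_a)$ has mean $x_i$. Its second moment is $L(2s|x_i|+x_i^2)\le L(s^2+2x_i^2)$. Since $Ns^2\le1/t$ and $b'\le N$, we obtain
\[
\E(\hat x\mid x)=x,\qquad\E(\|\hat x\|_2^2\mid x)\lesssim\frac{LN}{b'}\Big(\frac1t+\|x\|_2^2\Big).
\]

\medskip\noindent\textbf{Step 2: One Node.}
In variant (a), $\E(x_i\mid U)=u_i^\dagger Xu_i$. The rank-one case of \eqref{eq:haar} gives $\E\sum_i(u_i^\dagger Xu_i)u_iu_i^\dagger=X/(d+1)$. Hence $\E W=X$, and $\E\|x\|_2^2\le1/t+\|X\|_\F^2/(d+1)$.

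In variant (b), Lemma~\ref{lem:unbiased} gives $\E Y=\rho$, so again $\E W=X$. Theorem~1.2 of \citet{OW} states that Keyl's measurement satisfies $\E\|t^{-1}\sum_i\lambda_iu_iu_i^\dagger-\rho\|_\F^2\le(4d-3)/t$. Consequently $\E\|Y-\rho\|_\F^2\le8d/t+2d^3/t^2\le10d/t$, and $\E\|x\|_2^2\le10d/t+\|X\|_\F^2$.

In both variants, Step 1 now yields
\[
\E\|W\|_\F^2\le\kappa\,(d/t+\|X\|_\F^2),\qquad\text{where }\kappa\asymp Ld^2/b'\text{ and }L\asymp\log(dt).
\]

\medskip\noindent\textbf{Step 3: The Rounds.}
Projection onto the set of states does not increase the distance to $\rho$. A round with $m$ nodes therefore replaces $e=\E\|\sigma-\rho\|_\F^2$ by at most $\kappa(d/t+e)/m$.

Start from any state, so that $e\le2$. After $\lceil\log_2(2t)\rceil$ rounds with $m=\lceil2\kappa\rceil$, we have $e\le2d/t$. A last round with $m=\lceil9\kappa d^2/(t\varepsilon^2)\rceil$ gives $e\le\varepsilon^2/(3d)$. Markov's inequality completes the proof.
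\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Call $\lambda$ \emph{good} if $\max(\lambda_1,\ell)\le\Lambda$. We have $t/D\le\sqrt t$ and $\sqrt t\ge\log D$. By Lemma~\ref{lem:tails}, $\lambda$ fails to be good with probability at most $2e^{-\Lambda}\le D^{-10}$.

For good $\lambda$ we have $\ell\le r$, and the $w_i$ are integers in $[0,\Lambda+2D]\subseteq[0,203D]$. Also $k\le r$. A message consists of a two-bit flag and either an index in $[D]$, or an index in $[N]$ together with $k$ weights. Its length is thus $O(k\sqrt t\log D)$.

\medskip\noindent\textbf{Step 1: Exact Simulation.}
Fix a good $\lambda$ and the set $\cI$. The matrices $M_\cI(U^{(j)})$ are i.i.d.\ and positive semidefinite, with mean $I$. By Lemma~\ref{lem:norm} their norm is at most $D^{2k\Lambda}$. They act on a space of dimension at most $D^t$. The matrix Chernoff inequality \citep[Theorem~1.1]{Tropp} gives
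\[
1-q\le D^t(e/4)^{N/D^{2k\Lambda}}\le1/2,
\]
so the algorithm is well defined.

Multiplying all the $U^{(j)}$ on the left by one unitary conjugates $\sum_jM_\cI(U^{(j)})$, and so preserves $\mathcal E$. It follows that $\PP(\mathcal E\mid U^{(j)})=q$ for each $j$. Let $f(U)$ be any bounded function of $(u_i)_{i\in\cI}$. The expectation of $f$ at the selected unitary, counting an abort as zero, is
\[
\sum_{j=1}^N\frac1{2q}\cdot\frac1{2N}\,\E\big[\mathbf 1_{\mathcal E}\,f(U^{(j)})\tr\{\varsigma_\lambda M_\cI(U^{(j)})\}\big]=\frac14\int f(U)\tr\{\varsigma_\lambda M_\cI(U)\}\,\dd U.
\]
Since $f$ is invariant under right multiplication by $K_\cI$, the last integral is the expectation of $f$ under Keyl's measurement.

\medskip\noindent\textbf{Step 2: Moments.}
Each $i\in[r]$ belongs to $\cI$ with probability $k/r$. By Step 1 and Lemma~\ref{lem:unbiased}, $\E(B\mid\lambda)=(C_\lambda+\ell I)/t$ for good $\lambda$. For every other $\lambda$, the rank-one case of \eqref{eq:haar} gives $\E(B'\mid\lambda)=C_\lambda/t+I$. Therefore $\E(B+B')-\varrho$ is a multiple of $I$, and $\E Y=\varrho$.

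The columns of a unitary are orthonormal, so $0\le B\le\beta I$ with $\beta=812rD/(kt)\lesssim D/(k\sqrt t)$. Furthermore $\E B\le\varrho+(\Lambda/t)I$, which has norm $\lesssim t^{-1/2}$. It follows that
\[
\|\E B^2\|\le\beta\|\E B\|\lesssim\frac D{kt},\qquad\E\|B'\|_\F^2\le4D^{-8}.
\]

\medskip\noindent\textbf{Step 3: Concentration.}
Let $m$ be the number of nodes and put $y=\eta/(4D)$. Note that $\beta y\lesssim D/(kt)$. By the matrix Bernstein inequality \citep[Theorem~1.4]{Tropp}, the average of $B$ deviates from its mean by more than $y$ in operator norm with probability at most $2D\exp(-cmy^2kt/D)$, for an absolute constant $c>0$.

By Chebyshev's inequality, the average of $B'$ does so with probability at most $64D^{-6}/(m\eta^2)$. As $kt\le D^3$, both probabilities are at most $1/(20D)$ when $C_2$ is large. Taking the traceless part at most doubles the operator norm, so $\|Y-\varrho\|\le4y$ outside these two events.
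\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
\textbf{Step 1: Parameters.}
Each node uses only $t'$ of its copies, and samples $k$ rows, where
\[
t'=\min\Big\{t,\Big\lfloor\frac{b^2}{C_1^2\log^2D}\Big\rfloor\Big\},\qquad k=\min\Big\{\lceil\sqrt{t'}\,\rceil,\Big\lfloor\frac b{C_1\sqrt{t'}\log D}\Big\rfloor\Big\}.
\]
Then $t'\ge\log^2D$ and $k\ge1$, and the messages have at most $b$ bits. If $t'=t$, then $kt'\gtrsim\min(t^{3/2},b\sqrt t)/\log D$. Otherwise $kt'\ge t'\gtrsim b^2/\log^2D$. In both cases
\begin{equation}\label{eq:kt}
kt'\gtrsim\min(b^2,b\sqrt t,t^{3/2})/\log^2D.
\end{equation}

\medskip\noindent\textbf{Step 2: The Recursion.}
Suppose that $\sigma\ge\rho$ and $\sigma\ge I/d$, as holds initially. Then $K^2\le I$, so the map in Algorithm~\ref{alg:D} is a channel. Moreover $K\rho K\le I/d$, so $\varrho\le2I/D$.

On the event of Proposition~\ref{prop:rows} we have $\|Y_1-K\rho K\|\le\eta/d$. Since $K^{-2}=d\sigma$, this implies
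\begin{equation}\label{eq:sandwich}
-\eta\sigma\le\hat\rho-\rho\le\eta\sigma.
\end{equation}
The updated matrix thus lies between $\rho+I/d$ and $\rho+2\eta\sigma+I/d$. Both hypotheses persist, and for $\eta=1/4$ the new trace is at most $2+\tr(\sigma)/2$. After $R$ rounds, $\tr\sigma\le5$.

In the last round, \eqref{eq:sandwich} gives $\hat\rho-\rho=\sigma^{1/2}E\sigma^{1/2}$ with $\|E\|\le\eta$. By H\"older's inequality, $\|\hat\rho-\rho\|_1\le\eta\tr\sigma\le\varepsilon$. The total failure probability is at most $(R+1)/(10D)\le1/3$. The number of nodes is $\lesssim(R+\varepsilon^{-2})d^3\log(D)/(kt')$, and \eqref{eq:kt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
\textbf{Case 1: $t\ge d^2$.} Here $\sqrt t\le\tau$, so $G\le2\min(b,d^2)\tau$. Apply the second case of Proposition~\ref{prop:B}.

\medskip\noindent\textbf{Case 2: $t<d^2$ and $b\le\tau$.} Here $b<d$ and $G\le2b\tau$. Apply the first case of Proposition~\ref{prop:B}.

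\medskip\noindent\textbf{Case 3: $t<d^2$ and $b>\tau$.} Here $\tau\le\min(b,\sqrt t)$, so $G\le2\min(b^2,b\sqrt t,t^{3/2})$. If the hypotheses of Proposition~\ref{prop:C} hold, that result applies. If they fail, then $G\lesssim\log^4(2d)$. Together with $G\le2^b\tau$, this gives $G\lesssim\log^4(2d)\min(2^b\tau,1)$. Apply Proposition~\ref{prop:A} with $\min(t,d)$ copies per node.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:fisher}]
\textbf{Step 1: The Score.}
Let $\{M_z\}$ be the POVM, with zero elements removed. Put
\[
p_z=\tr(M_z\rho^{\otimes t}),\qquad\omega_z=p_z^{-1}(\rho^{1/2})^{\otimes t}M_z(\rho^{1/2})^{\otimes t}.
\]
The $\omega_z$ are states with $\sum_zp_z\omega_z=\rho^{\otimes t}$. Let $C_z$ be the sum of the $t$ one-copy marginals of $\omega_z$, and let $A_z=C_z-t\rho$. Below, $\E$ averages over $z$ with weights $p_z$.

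The derivative of $\log p_z$ in a direction $X\in\mathcal H$ is $\tr(C_z\rho^{-1/2}X\rho^{-1/2})$. As $\tr X=0$, we may replace $C_z$ by $A_z$ in this expression. Hence
\[
\tr J(\theta)\le\E\|\rho^{-1/2}A_z\rho^{-1/2}\|_\F^2\le4d^2\Gamma,\qquad\text{where }\Gamma=\E\|A_z\|_\F^2.
\]
It remains to show that $\Gamma\lesssim G$.

\medskip\noindent\textbf{Step 2: Variance.}
For Hermitian $H$ we have $\tr(A_zH)=\tr[\omega_z\{S(H)-t\tr(\rho H)\}]$. Jensen's inequality gives
\[
\sum_zp_z\{\tr(A_zH)\}^2\le\tr\big[\rho^{\otimes t}\{S(H)-t\tr(\rho H)\}^2\big]\le t\tr(\rho H^2)\le2\tau\|H\|_\F^2.
\]
Taking $H=A_z$ and keeping one term shows that $p_z\|A_z\|_\F^2\le2\tau$ for each $z$. Summing instead over an orthonormal basis of Hermitian matrices bounds $\Gamma$ directly. We conclude that
\begin{equation}\label{eq:b1}
\Gamma\le2^{b+1}\tau,\qquad\Gamma\le2td.
\end{equation}

\medskip\noindent\textbf{Step 3: Surprise.}
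Let $L_z=\log(1/p_z)$. There are at most $2^b$ outcomes, so $\PP(L_z>b\log2+y)\le e^{-y}$ for $y\ge0$, and $\E L_z^2\lesssim b^2$. By Jensen's inequality and $p_z\omega_z\le\rho^{\otimes t}$,
\[
p_z\exp\{\tr(C_zH)\}\le p_z\tr(\omega_ze^{S(H)})\le\{\tr(\rho e^H)\}^t.
\]
If $\|H\|\le1$ then $e^H\le I+H+H^2$. Taking logarithms gives $\tr(A_zH)\le L_z+2\tau\|H\|_\F^2$.

Choose $H=A_z/\mu_z$, where $\mu_z=\max(4\tau,\|A_z\|)$. Rearranging,
\begin{equation}\label{eq:key}
\|A_z\|_\F^2\le2\mu_zL_z.
\end{equation}
If $\mu_z=\|A_z\|$, then \eqref{eq:key} forces $\mu_z\le2L_z$. Thus $\mu_z\le4\tau+2L_z$ in all cases, and
\begin{equation}\label{eq:b2}
\Gamma\lesssim b\tau+b^2.
\end{equation}

\medskip\noindent\textbf{Step 4: The First Row.}
Let $Q=\sum_\lambda\lambda_1\Pi_\lambda$. For a unit vector $u$, the eigenvalues of $\dd\pi_\lambda(uu^\dagger)$ are first coordinates of weights of $V_\lambda$, so they are at most $\lambda_1$. Hence $S(uu^\dagger)\le Q$, and $\|C_z\|\le\tr(\omega_zQ)$. By Jensen's inequality and Lemma~\ref{lem:tails},
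\[
\E\|C_z\|^2\le\tr(\rho^{\otimes t}Q^2)\lesssim(\sqrt t+\tau)^2.
\]
Now $\mu_z\le4\tau+\|C_z\|$, so \eqref{eq:key} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:b3}
\Gamma\lesssim b(\tau+\sqrt t).
\end{equation}
Finally, $\E C_z=t\rho$, $C_z\ge0$ and $\tr C_z=t$. Therefore
\begin{equation}\label{eq:b4}
\Gamma\le\E\|C_z\|_\F^2\le t\,\E\|C_z\|\lesssim t(\sqrt t+\tau),
\end{equation}
which is $\lesssim t^{3/2}$ when $t\le d^2$. Together, \eqref{eq:b1} and \eqref{eq:b2}--\eqref{eq:b4} show that $\Gamma\lesssim G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Consider a successful protocol with $n$ nodes. Let $h=\dim\mathcal H=d^2-1$, and let $g$ be a standard Gaussian vector in $\mathcal H$. The usual bound for Gaussian Hermitian matrices gives $\E\|g\|\le c_0\sqrt d$, for an absolute constant $c_0$. For $r>0$ put $s=r/(4c_0\sqrt d)$. By Markov's inequality, $\PP(\|sg\|\le r/2)\ge1/2$.

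\medskip\noindent\textbf{Step 1: The Term Free of $t$.}
Take $r=1/d$, and draw $\theta$ as $sg$ conditioned on $\|sg\|\le r/2$. This prior has density at most $2(2\pi s^2)^{-h/2}$, with $s\asymp d^{-3/2}$.

Let $\mathcal B_1$ and $\mathcal B_2$ be the unit balls of the trace and Frobenius norms in $\mathcal H$. Urysohn's inequality \citep{Pisier} gives
\[
\mathrm{vol}(\mathcal B_1)^{1/h}\le\mathrm{vol}(\mathcal B_2)^{1/h}\,\frac{\E\sup_{X\in\mathcal B_1}\tr(gX)}{\E\|g\|_\F}\lesssim\frac1d\cdot\frac{\sqrt d}d.
\]
The parameters for which a given output is correct lie in a translate of $2\varepsilon\mathcal B_1$. They therefore have prior probability at most $2(c_1\varepsilon)^h$, for an absolute constant $c_1$.

Given the public randomness, there are at most $2^{nb}$ possible outputs. Hence $2/3\le2^{nb+1}(c_1\varepsilon)^h$. For small enough $\varepsilon_0$, this gives $nb\gtrsim d^2\log(1/\varepsilon)$.

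\medskip\noindent\textbf{Step 2: A Smooth Prior.}
Now take $r=c_2\varepsilon/d$, with $c_2$ fixed below. We require $\varepsilon_0\le1/(2c_2)$, so that $r\le1/(2d)$. Let $\varphi$ be the density of $sg$, and put $\chi(\theta)=\min\{1,(2-2\|\theta\|/r)_+\}$. Consider the prior density $\nu=\chi^2\varphi/Z$, whose normalising constant satisfies $Z\ge1/2$.

This prior is supported on $\{\|\theta\|\le r\}$, where Proposition~\ref{prop:fisher} applies. The function $\chi$ is $(2/r)$-Lipschitz in Frobenius norm. Thus $\sqrt\nu$ is Lipschitz with compact support, and
\[
J(\nu):=4\int\|\nabla\sqrt\nu\|_\F^2\le16\Big(\frac4{r^2}+\frac h{4s^2}\Big)\le\frac{c_3d^3}{r^2}
\]
for an absolute constant $c_3\ge1$. Fix $c_2=96c_3$ and $\delta=1/(32c_3)$.

\medskip\noindent\textbf{Step 3: The van Trees Inequality.}
Run the protocol a constant number $m$ of times. Select an output that lies within $2\varepsilon$ of more than half of the outputs, if there is one. For a suitable $m$, the resulting $\hat\rho$ has error at most $3\varepsilon$ with probability at least $1-\delta$.

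Let $\hat\theta$ minimise $\|I/d+\theta'-\hat\rho\|_1$ over $\theta'\in\mathcal H$ with $\|\theta'\|\le r$. We always have $\|\hat\theta-\theta\|\le2r$, and on success also $\|\hat\theta-\theta\|_1\le6\varepsilon$. Since $\|\cdot\|_\F^2\le\|\cdot\|\,\|\cdot\|_1$,
\[
\E\|\hat\theta-\theta\|_\F^2\le12\varepsilon r+4\delta dr^2=\frac{dr^2}{4c_3}.
\]

Condition on the public randomness. The chain rule for Fisher information and Proposition~\ref{prop:fisher} bound the trace of the Fisher information of the whole transcript by $c_4mnd^2G$, for an absolute constant $c_4$. This holds however the measurements are adapted. The multivariate van Trees inequality \citep{GL} then yields
\[
\E\|\hat\theta-\theta\|_\F^2\ge\frac{h^2}{c_4mnd^2G+J(\nu)}.
\]
Since $h^2\ge d^4/2$, comparing the last two displays gives $c_4mnd^2G\ge c_3d^3/r^2$. That is, $n\gtrsim d^3/(G\varepsilon^2)$.
\end{proof}

\section{Auxiliary Technical Details}\label{app:aux}

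The lemmas are stated in a general dimension $D$. The first is a standard union bound.

\begin{lemma}\label{lem:tails}
Apply weak Schur sampling to $t$ copies of a state with operator norm at most $2/D$. For every integer $m\ge100(\sqrt t+t/D)$, we have $\PP(\lambda_1\ge m)\le e^{-m}$ and $\PP(\ell\ge m)\le e^{-m}$.
\end{lemma}

\begin{proof}
The diagram has the law of the RSK shape of $t$ independent letters drawn from the spectrum \citep[see][]{OW}. In this representation $\lambda_1$ is the length of the longest weakly increasing subsequence, and $\ell$ is the length of the longest strictly decreasing one. Hence
\[
\PP(\lambda_1\ge m)\le\binom tm\binom{D+m-1}m\Big(\frac2D\Big)^m\le\Big\{2e^2\Big(\frac t{m^2}+\frac t{mD}\Big)\Big\}^m\le e^{-m}.
\]
Similarly, $\PP(\ell\ge m)\le\binom tm/m!\le(e^2t/m^2)^m\le e^{-m}$.
\end{proof}

\begin{lemma}\label{lem:unbiased}
Under Keyl's measurement,
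\[
\E\Big\{\sum_{i=1}^D(\lambda_i+D+1-2i)u_iu_i^\dagger\Bigm|\lambda\Big\}=C_\lambda,\qquad\E\Big\{\sum_{i=1}^\ell w_iu_iu_i^\dagger\Bigm|\lambda\Big\}=C_\lambda+\ell I.
\]
\end{lemma}

\begin{proof}
Drop the subscript $\lambda$ from $\pi$, $v$, $V$ and $\varsigma$. For Hermitian $H$, put
\[
H_U=U^\dagger HU,\qquad\varsigma_U=\pi(U)^\dagger\varsigma\,\pi(U),\qquad F(U)=v^\dagger\varsigma_Uv.
\]
Keyl's outcome has density $\dim(V)F$. Let $E_{ij}$ be the matrix units. Because the POVM integrates to the identity,
\begin{equation}\label{eq:exp}
\tr(C_\lambda H)=\dim(V)\sum_{i,j}\int(H_U)_{ij}\ v^\dagger\varsigma_U\,\dd\pi(E_{ij})v\ \dd U.
\end{equation}
The terms with $i<j$ vanish, since $v$ is a highest weight vector. The terms with $i=j$ have integrand $\lambda_i(H_U)_{ii}F$.

For $i>j$, let $\partial_Z$ denote differentiation along $U\mapsto Ue^{sZ}$, extended complex-linearly in $Z$. Then $\partial_Z\varsigma_U=[\varsigma_U,\dd\pi(Z)]$ and $\partial_ZH_U=[H_U,Z]$, and derivatives integrate to zero by invariance of Haar measure. Since $v^\dagger\dd\pi(E_{ij})=0$, we have $v^\dagger\varsigma_U\,\dd\pi(E_{ij})v=\partial_{E_{ij}}F$. Integration by parts turns the corresponding integral into
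\[
-\int F\,[H_U,E_{ij}]_{ij}\,\dd U=\int F\,\{(H_U)_{jj}-(H_U)_{ii}\}\,\dd U.
\]
The total coefficient of $(H_U)_{ii}=u_i^\dagger Hu_i$ in \eqref{eq:exp} is therefore $\lambda_i+(D-i)-(i-1)$. This proves the first identity.

The vector $v$ is fixed by the group $\mathrm U(D-\ell)$ acting on the last $D-\ell$ coordinates. The columns $u_i$ with $i>\ell$ thus have the same law. Their coefficients may be replaced by their average, which is $-\ell$. Adding $\ell I=\ell\sum_iu_iu_i^\dagger$ gives the second identity.
\end{proof}

\begin{lemma}\label{lem:norm}
If $|\cI|=k$, the operator in \eqref{eq:M} satisfies $\int M_\cI(U)\,\dd U=I$ and $\|M_\cI(U)\|\le D^{2k\lambda_1}$.
\end{lemma}

\begin{proof}
The first claim follows from invariance of Haar measure. For the second, let $\lambda'$ be $\lambda$ with the rows in $\cI$ deleted. The vector $v_\lambda$ is a highest weight vector of weight $\lambda'$ for $K_\cI$. It therefore generates an irreducible representation $V_{\lambda'}$ of $\mathrm U(D-k)$. By Schur's lemma, $M_\cI(U)$ equals $\dim(V_\lambda)/\dim(V_{\lambda'})$ times an orthogonal projector.

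Weyl's dimension formula reads
\[
\dim V_\lambda=\prod_{j<j'}\Big(1+\frac{\lambda_j-\lambda_{j'}}{j'-j}\Big).
\]
Deleting row $i$ removes the factors that involve $i$. It can only increase the other factors, because the gaps $j'-j$ do not grow. One deletion thus reduces the dimension by a factor of at most
\[
\prod_{j\ne i}\Big(1+\frac{\lambda_1}{|j-i|}\Big)\le\binom{\lambda_1+D-1}{\lambda_1}^2\le D^{2\lambda_1}.
\]
Applying this bound $k$ times completes the proof.
\end{proof}

\end{document}
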